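\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\cx}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\inter}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Rigidity of tame hyperbolic cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bromberg proved a local rigidity theorem for geometrically finite hyperbolic cone-manifolds that have no rank one cusps and have cone angles at most $2\pi$. We extend it to all tame cone-manifolds, allowing both rank one cusps and degenerate ends. We also reduce global rigidity of tame cone-manifolds to the closed case. This gives an ending lamination theorem for cone-manifolds with cone angles at most $\pi$.
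\end{abstract}

\section{Introduction}

A hyperbolic cone-manifold is a 3-manifold with a complete metric that is hyperbolic except along a link, where its cross section is a cone. It is {\em locally rigid} rel some data if any continuous family of such metrics that starts at the given one and keeps the data fixed is, for a short time, constant up to isometry. Hodgson and Kerckhoff \cite{HK} showed that cone-manifolds of finite volume are locally rigid rel cone angles when the angles are $\leq 2\pi$. In infinite volume there is the following result.

\begin{theorem}[Bromberg \cite{Br}]
\label{bromberg}
A geometrically finite cone-manifold that has no rank one cusps and whose cone angles are $\leq 2\pi$ is locally rigid rel cone angles and the conformal boundary.
\end{theorem}

Bromberg expected that rank one cusps could be allowed. Local rigidity has since been proved for singular graphs by Weiss \cite{W1,W3}, Mazzeo and Montcouquiol \cite{MM} and Montcouquiol \cite{Mo}, and for infinite singular lines by Moroianu and Schlenker \cite{MS}. All of these results concern geometrically finite structures. Degenerate ends have been reached only by approximation, as in the drilling theorems of Futer, Purcell and Schleimer \cite{FPS}.

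In this paper we remove both hypotheses on the ends in Theorem \ref{bromberg}. A cone-manifold is {\em tame} if, once its cusps are removed, it has finitely many ends and each is geometrically finite or degenerate (Definition \ref{tame}). Its {\em end invariants} are the location of the cusps, the conformal boundary and the ending laminations.

\bigskip
\noindent
{\bf Theorem \ref{main}} {\em A tame hyperbolic cone-manifold whose cone angles are $\leq 2\pi$ is locally rigid rel cone angles and end invariants.}
\bigskip

No lower bound on the injectivity radius is assumed, and the ends may be compressible. We also show that the cone angles and the conformal boundary can be varied freely while the ending laminations stay fixed (Theorem \ref{parameterization}). Above $2\pi$ infinitesimal rigidity fails already for closed manifolds \cite{Iz}.

Kojima \cite{Ko} proved that closed cone-manifolds with angles $\leq \pi$ are globally rigid, and Weiss \cite{W2} extended this to singular graphs. Our methods carry Kojima's theorem over to all tame cone-manifolds.

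\bigskip
\noindent
{\bf Theorem \ref{global}} {\em A tame hyperbolic cone-manifold whose cone angles are $\leq \pi$ is determined up to isometry by its topological type, its cone angles and its end invariants.}
\bigskip

One would like to have this for all angles $\leq 2\pi$, a range in which angle decreasing deformations can degenerate \cite{Yo}. We do not prove that. We do show that for any range of angles in $(0,2\pi]$ the statement follows from its closed case (Theorem \ref{reduction}).

The holonomy of a degenerate end of a cone-manifold has no reason to be discrete, so the theory of Kleinian groups does not apply to it directly. We cut the end off far from the singularity and attach non-singular caps. The resulting metric is almost hyperbolic, and we correct it to a hyperbolic metric, to which the ending lamination theorem does apply. The correction must be unique and must obey estimates that do not depend on the topology or the injectivity radius. Perturbation theorems with no lower injectivity radius bound were proved for non-singular manifolds of finite volume by Hamenst\"adt and J\"ackel \cite{HJ}, using the Einstein equation. We work instead with flat connections and Kuranishi's method, using perturbations for which the equation becomes linear on the thin part.

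The paper is organized as follows. In \S\ref{background} we recall the bundle of Killing fields. In \S\ref{ends} we study the ends and the thin parts. The linear estimates are in \S\ref{hodge}. They rest on the identity used in \cite{HK} and, as in \cite{W1}, on the self-adjointness of a first order operator. In \S\ref{deformations} we prove the perturbation theorem and local rigidity. Global rigidity is proved in \S\ref{globalsection}.

\section{Background deformation theory}
\label{background}

All manifolds are oriented. For a Riemannian 3-manifold $X$ let $E=TX\otimes\cx$. We extend the dot and cross products complex bilinearly, so that each fiber is the Lie algebra $sl_2\cx$, and we measure lengths with the Hermitian metric. Define a connection on $E$ by
\begin{equation}
\label{connection}
ds(v)=\nabla_v s-i\,v\times s .
\end{equation}
It preserves both products. Therefore the Hodge star followed by complex conjugation exchanges $d$ and its formal adjoint $\delta$, up to sign. We have $d^2s=F\times s$ for an $E$-valued 2-form $F$, and $|F|$ is comparable to the deviation of the sectional curvatures from $-1$. If $F=0$ then $E$ is the flat bundle of \cite{HK,Br}. Its parallel sections are $w+\frac i2\curl w$, where $w$ is a Killing field and $\curl$ has its usual normalization.

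Let $a$ be a continuous $E$-valued 1-form. The connection $d+a\times$ has curvature
$$F_a=F+da+\tfrac12[a,a],\qquad \tfrac12[a,a](v,w)=a(v)\times a(w),$$
where derivatives are taken as distributions. The Bianchi identity reads $dF_a=-[a,F_a]$. We call $a$ {\em flat} if $F_a=0$. If $a$ is flat and $|a|<1$, then the coframe $v\mapsto v-\Im a(v)$ and the connection $\nabla+(\Re a)\times$ satisfy the structure equations of $\mathbb H^3$. So the coframe defines a hyperbolic metric $g_a$ with a $C^1$ developing map.

A flat form $a$ {\em represents} a map $f$ to a hyperbolic manifold if $f$ is a local isometry for $g_a$. A map that is $C^2$-close to an isometry is represented by a small form. A small gauge transformation $\exp s$ moves $f$ by a small isotopy. Conversely, suppose that two small forms represent maps that are close, together with the induced maps of frames, on a relatively compact overlap. There the forms differ by a gauge transformation $\exp s$ with $s$ and $ds$ small. Using $\exp(\chi s)$ for a cutoff function $\chi$, we can {\em patch} them to a single small flat form.

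We write $\|\cdot\|_p$ for the $L^p$-norm and set
$$\|a\|=\|a\|_\infty+\|a\|_2+\|da\|_2 .$$
Note that $dF=0$, and that $\|[a,b]\|$ is at most a constant times $\|a\|\,\|b\|$.

\section{Tame ends}
\label{ends}

\subsection{End invariants}

Let $N$ be a compact connected 3-manifold and $\cC$ a non-empty link in $M=\inter N$. A {\em hyperbolic cone-metric} on $M$ is a complete metric that is hyperbolic on $M-\cC$ and has the form
\begin{equation}
\label{tube}
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2
\end{equation}
near each component of $\cC$, with $\theta$ defined modulo the cone angle. Let $P\subset\partial N$ be a union of disjoint annuli and tori such that each component $S$ of $\overline{\partial N-P}$ has negative Euler characteristic.

\begin{defn}
\label{tame}
The cone-metric is {\em tame} if its cusps correspond to the components of $P$ and each end $\cE=S\times[0,\infty)$ of its non-cuspidal part is of one of the following types.
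\begin{enumerate}
\item $\cE$ is {\em geometrically finite} if near infinity it is isometric to the non-cuspidal part of $\inter S\times[r_0,\infty)$ with the metric
\begin{equation}
\label{epstein}
dr^2+h\big((\cosh r+e^{-r}B)\,\cdot\,,(\cosh r+e^{-r}B)\,\cdot\,\big).
\end{equation}
Here $h$ is a complete hyperbolic metric of finite area, and $h(B\cdot,\cdot)$ is the real part of a holomorphic quadratic differential with at most simple poles. The end invariant is the point $h$ of Teichm\"uller space.
\item $\cE$ is {\em degenerate} if there are uniformly Lipschitz maps of finite area hyperbolic surfaces into the union of $\cE$ and the adjacent cusps, in the proper homotopy class of a level surface, that leave every compact set. The end invariant is the ending lamination. It is the limit, in the boundary of the curve complex of $S$, of simple closed curves that have representatives of bounded length exiting $\cE$.
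\end{enumerate}
\end{defn}

Formula (\ref{epstein}) is Epstein's description of the end with a given projective boundary (see \cite{KS}), and $B$ is a constant multiple of the real part of the Schwarzian derivative. That the ending lamination exists will follow from the non-singular case and Corollary \ref{smoothend}.

\medskip
\noindent
{\bf Remark.} Tameness is the natural form of the condition that $\pi_1(M-\cC)$ be finitely generated. Indeed the singular tubes can be replaced by negatively curved cusps (see \cite{Ko}), and the results of \cite{Ag,Bon,C1} are available in pinched negative curvature. We will not use this remark.
\medskip

We say that cone-metrics $g_k$ on $(N,\cC,P)$ {\em converge} to $g$ if, after isotopies, the bi-Lipschitz constant of the identity tends to $1$ on every compact set. As the metrics are hyperbolic, we may then assume that they converge smoothly on compact subsets of $M-\cC$.

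We will use the following results about complete non-singular hyperbolic 3-manifolds. Only the first is needed for local rigidity.

\begin{theorem}
\label{known}
In (1), (2) and (4) assume that the fundamental groups are finitely generated and non-abelian.
\begin{enumerate}
\item {\em (\cite{Mi,BCM}; see \cite{Bow} for compressible ends)} A homeomorphism that preserves the cusps and the end invariants is homotopic to an isometry.
\item {\em (\cite{Mi,BCM,Bow}, \cite{C2})} A homeomorphism between two degenerate ends that preserves the ending lamination is isotopic, near infinity, to a bi-Lipschitz homeomorphism. The injectivity radius is bounded above on a degenerate end.
\item {\em (\cite[Ch.~2]{Mc})} If the injectivity radius of $Y$ is bounded above, then any bi-Lipschitz homeomorphism from $Y$ to a hyperbolic manifold is boundedly homotopic to an isometry.
\item {\em (\cite{NS,Oh}, \cite{Bk})} If $Y$ has infinite volume, it is a strong limit of geometrically finite manifolds, with the same cusps, whose conformal boundaries carry circle packings with triangular interstices. Each puncture is enclosed by a circle of the packing. The half-spaces bounded by the circles and by the dual circles can be made to miss any given compact set.
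\end{enumerate}
\end{theorem}

\subsection{Tubes and cusps}

Fix a small universal constant $\epsilon_0>0$. Let $X$ be a complete Riemannian 3-manifold with $|F|\leq 1$. We allow singularities of the form (\ref{tube}), with angles $\leq 2\pi$, along a possibly empty compact link $\cC$.

\begin{defn}
$X$ is {\em $\epsilon$-controlled} if it contains disjoint closed sets $U$, on which the metric is hyperbolic, such that $X-\cC$ has injectivity radius $\geq\epsilon$ outside their union $\cU\supset\cC$, and each $U$ is one of the following:
\begin{enumerate}
\item a tube about a component of $\cC$ whose radius, length and cone angle lie in $[\epsilon,1/\epsilon]$;
\item a non-singular tube of radius $\geq10$, or a cusp of rank one or two, whose flat boundary has a closed geodesic of length $\leq\epsilon_0$.
\end{enumerate}
\end{defn}

By the Margulis lemma any $X$ for which $F$ has compact support is $\epsilon$-controlled. For the sets in (2) one takes the components of a sufficiently thin part and discards the tubes of radius $<10$. Here $\epsilon$ depends only on the singular tubes and on a lower bound for the injectivity radius along their boundaries and along the support of $F$. Constants implied by $\lesssim$ depend only on $\epsilon$.

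Let $U_j$ be the set of points at depth $\geq j$ in $U$, and let $\cU_j$ be the union of the $U_j$. In a singular tube we measure depth in units of one tenth of the radius. The injectivity radius is bounded below outside $\cU_6$.

On a tube the section
$$K=\cosh r\,e_z-i\sinh r\,e_\theta$$
is parallel, with $K\cdot K=1$, $\Re K=\partial_z$ and $\Re(iK)=\partial_\theta$. We choose a parallel section $Z$ on each $U$. On a singular tube $Z=K$. Otherwise $\Re Z$ is the Killing field on $U$ whose orbits have period one and include a shortest closed geodesic of $\partial U$. Then $Z=uK$ with $u\in\cx$ on a tube, and $Z\cdot Z=0$ on a cusp.

A 1-form is {\em standard} if on each $U_5$ it equals $\eta Z$ for a closed complex 1-form $\eta$, where on a singular tube $\eta$ must be a constant multiple of $dz$. If $a$ and $b$ are standard then $da=0$ and $[a,b]=0$ on $\cU_5$. A small standard form changes the developing map of $U_5$ by isometries that commute with its holonomy. It therefore takes cusps to cusps, and tubes to tubes with the same cone angle.

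\begin{lemma}
\label{standard}
Let $a$ be a continuous 1-form on $V=U_2-U_5$. Assume one of the following:
\begin{enumerate}
\item $a$ is flat, $\|a\|_\infty$ is small, and $a$ represents the restriction of a proper embedding of $U_2$ in a hyperbolic cone-manifold that preserves the singular locus, the cone angle and the cusps;
\item $a$ is the restriction of a closed $L^2$-form on $U_1-\cC$.
\end{enumerate}
After a change inside $U_3$, by a small gauge transformation in case (1) and an exact form in case (2), $a$ extends to a standard form $a^{st}$ on $U_2$ with
$$\|a^{st}\|_{L^p(U_2)}\lesssim\|a\|_{L^p(V)},\qquad p=2,\infty .$$
In case (2), $a^{st}$ depends linearly on $a$.
\end{lemma}

\begin{proof}
Singular tubes form a compact family. For them the representations of $\pi_1(V)$ near the given one are realized by the forms $(c\,dz+c'd\theta)K$, and these forms also make up $H^1(V;E)$. We need $c'=0$. In case (1) this holds because the cone angle is preserved. In case (2) the closed scalar form $K\cdot a$ is in $L^2$ near the core, so its period on the meridian is zero. Thus $a$ differs from $c\,dz\,K$ by a gauge transformation, or an exact form, of size bounded by that of $a$, and we cut this off.

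For the other $U$ we first treat case (1). Call a quantity on $V$ {\em bounded by $a$} if its $L^p$-norm is $\lesssim\|a\|_{L^p(V)}$ for $p=2$ and $p=\infty$.

Up to sign, $Z$ is the logarithm of the holonomy around the closed orbits of $\Re Z$. Let $Z'$ be the same logarithm for $d+a\times$. It is parallel for that connection. At each point $|Z'-Z|$ is at most a constant times the mean of $|a|$ on the orbit, so $Z'-Z$ is bounded by $a$. In particular the radial directions for the two metrics are close, and the image of $V$ is a collar of a tube or cusp of the same kind as $U$. In a cusp $Z'\cdot Z'=0$, and we put $Z''=Z'$.

In a tube write $Z'=u'K'$. We must compare $u$ and $u'$. The closed form $\xi=(dz+i\,d\theta)/u$ takes the values $1$ and $i$ on $\Re Z$ and $\Re(iZ)$, and vanishes on their common normal. These two vectors are uniformly independent on $V$. Hence if $\xi'$ is the corresponding form for $g_a$, then $\xi'-\xi$ is bounded by $a$. The constant form in its cohomology class on the flat torus $\partial U_2$ therefore has pointwise norm $\lesssim m$, where
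$$m=\min\left\{\|a\|_\infty,\ \|a\|_2/\sqrt{\area\partial U_2}\right\}.$$
The meridian has length $\lesssim 1/|u|$, and the periods of $\xi$ and $\xi'$ on it are $2\pi i/u$ and $2\pi i/u'$. So $|u/u'-1|\lesssim m$. We put $Z''=(u/u')Z'$.

In both cases $Z''$ is parallel for $d+a\times$, the difference $Z''-Z$ is bounded by $a$, and $Z''\cdot Z''=Z\cdot Z$. The group $SO_3\cx$ is transitive on the non-zero vectors with a given square, and on $V$ the length $|Z|$ stays in a compact subset of $(0,\infty)$. So there is a gauge transformation taking $Z''$ to $Z$ that is a smooth pointwise function of the pair. Its distance from the identity and its derivative are bounded by $a$. We apply it, cut off between depths $3$ and $4$. Beyond depth $4$ the new form commutes with $Z$, so it equals $\eta Z$, and flatness says that $\eta$ is closed.

Now restrict $\eta$ to the equidistant surfaces at depths between $4$ and $5$, pull back by radial projection, and average. The result differs from $\eta$ by the derivative of a function bounded by $a$. After one more cutoff we may therefore assume that near depth $5$ the form $\eta$ is a radial pull-back, and we continue it inward as such. On moving inward a distance $t$, both $|Z|$ and lengths on the equidistant surfaces shrink by a factor comparable to $e^{-t}$. So $|\eta Z|$ changes by a bounded factor while the volume element shrinks like $e^{-2t}$. This finishes the proof for cusps, and for tubes it is valid down to radius $1$.

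In a tube the meridian has trivial holonomy for both connections, so $u$ times the period of $\eta$ on it lies in $2\pi i\mathbb Z$. This product is $\lesssim\|a\|_\infty$, so it is zero. Thus $\eta=c\,dz+d\phi$, where $\phi$ is a function of mean zero on the torus. The tori of radius between $1$ and $2$ are flat and have bounded diameter. On them $\phi$ is bounded by $d\phi$, both in $L^2$ and in $L^\infty$. We cut $\phi$ off in this region, and $c\,dz\,Z$ extends over the core with the required bounds.

In case (2) we carry out the same construction to first order in $a$. The hypothesis in (1) was used for two facts: that the meridian of a tube still has angle $2\pi$, and that $Z'\cdot Z'=0$ in a cusp. The first holds to first order because $a$ is closed on the solid torus. The second says that the closed form $Z\cdot a$ has period zero on the orbits. If it did not, the mean of $|a|$ on the orbits at depth $t$ would grow at least like $e^{2t}$, and $a$ would not be in $L^2$.
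\end{proof}

\subsection{Geometrically finite ends}

The tensor $B$ in (\ref{epstein}) is bounded together with its derivatives. So (\ref{epstein}) differs from the Fuchsian metric $dr^2+\cosh^2r\,h$ by $O(e^{-2r})$ in every $C^k$-norm, while the volume element is $O(e^{2r})$.

\begin{lemma}
\label{finiteend}
Let $g_k$ and $g_k'$ be tame cone-metrics with the same end invariants as each other, both converging to $g$. Let $\cE$ be a geometrically finite end of $g$. On a fixed neighborhood of infinity in $\cE$ there are flat forms $a_k$ for $g_k$, with $\|a_k\|\to0$, that represent embeddings into $(M,g'_k)$. These embeddings converge to the identity on compact sets.
\end{lemma}

\begin{proof}
Choose a strictly convex level surface of $r$ for $g$. Outside a compact set it lies in the cusps, and the cusps of $g_k$ and $g$ are isometric. So it can be perturbed to a complete strictly convex surface for $g_k$ that agrees with the original one deep in the cusps. The outward normal flow from this surface sweeps out the end, which is therefore geometrically finite for $g_k$, and the Gauss map gives the projective boundary. Hence the projective boundaries converge, and so do the data $(h_k,B_k)$ and, on compact sets, the coordinates in (\ref{epstein}).

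The same holds for $g'_k$. By hypothesis we may take $h'_k=h_k$. Then $B_k-B'_k\to0$ on compact sets, and uniformly by the maximum principle at the punctures. The map that is the identity in the coordinates (\ref{epstein}) is represented by a form of size $O(\|B_k-B'_k\|_\infty e^{-2r})$.
\end{proof}

\subsection{Cutting and capping degenerate ends}
\label{capping}

We use two surgeries.

{\em Drilling.} In a non-singular tube with core length $\ell$, interpolate between radii $R$ and $R-1$ from the coefficients $\sinh r$ and $\cosh r$ in (\ref{tube}) to $e^r/2$, and continue to $r=-\infty$. This replaces the tube by a rank two cusp. The form $F$ is $O(e^{-2R})$ and is supported on a set of volume $O(\ell e^{2R})$. The reverse operation fills a given rank two cusp along a slope, and $\|F\|\to0$ as the slope becomes long.

{\em Splicing.} Let $\Sigma$ be a compact surface that is properly embedded in the non-cuspidal parts of two manifolds, with $\partial\Sigma$ geodesic in the flat boundaries of the cusps. Suppose that the two metrics are close near $\Sigma$. Any two parabolics are conjugate. So after a small adjustment the metrics agree near $\partial\Sigma$, and the identification extends isometrically up the cusps. Cut both manifolds along $\Sigma$, extended vertically in the cusps. Join one side in the first manifold to the opposite side in the second, and interpolate between the metrics near $\Sigma$. The new cusps are again cones over complete flat surfaces, so the result is complete. The new contribution to $F$ is supported near $\Sigma$ and is bounded by the $C^2$-difference of the metrics.

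\begin{prop}
\label{cut}
Let $\cE$ be a degenerate end of $M$. There are a finite disjoint union $Y$ of complete non-singular hyperbolic manifolds, and a compact incompressible surface $\Sigma$ in the non-cuspidal part of $Y$ whose components have negative Euler characteristic, with the following properties.
\begin{enumerate}
\item There are manifolds $M_n$, obtained from $M$ by drilling a bounded number of tubes that exit $\cE$, with $\|F\|\to0$. The drilling takes place at a fixed value of the injectivity radius, which may be taken as small as we like.
\item A fixed neighborhood of $\Sigma$ embeds in $M_n$ by maps that converge to an isometry. The images $\Sigma_n$ exit $\cE$.
\item In the non-cuspidal part of $M_n$, the surface $\Sigma_n$ separates a neighborhood of infinity in $\cE$ from the complement of $\cE$. No component of $\Sigma_n$ has the same complementary region on both sides.
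\end{enumerate}
\end{prop}

\begin{proof}
Let $f_n:W_n\to M$ be the surfaces of Definition \ref{tame}. After passing to a subsequence, $W_n$ converges to a noded surface $W$. Choose basepoints in $W_n$ for the components of $W$. At each of them two loops of bounded length generate a non-abelian subgroup of $\pi_1(\cE)$. By the Margulis lemma the injectivity radius of $M$ at the image is bounded below.

Let $Y$ be the union of the geometric limits of $M$ at these images, where we use one limit for basepoints that stay a bounded distance apart. It is non-singular because $\cC$ is compact. The $f_n$ converge to a Lipschitz map $f:W\to Y$. A loop that is trivial in $Y$ is trivial in $\cE$ for large $n$. So $f$ is $\pi_1$-injective on each component and takes cusps to cusps.

Remove small horoball neighborhoods of the cusps from $Y$ to get $Y_0$. Then $f$ defines a class in $H_2(Y_0,\partial Y_0)$. We represent it by a compact, oriented, embedded, incompressible surface $\Sigma$ with geodesic boundary. Components of non-negative Euler characteristic are null-homologous and we discard them. The homology between $f$ and $\Sigma$ is compact, so it meets only finitely many cusps. Each of these is a limit of cusps of $M$, or of tubes whose radii tend to infinity and whose core lengths tend to zero. We drill those tubes, just outside the level of $\partial Y_0$. This gives (1) and (2).

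The part of $W_n$ outside a large compact subset of $W$ is foliated by short loops, so it is mapped into the drilled tubes and the cusps. Therefore, relative to these sets, $\Sigma_n$ is homologous to $f_n$ and so to a level surface. Counting intersections with $\Sigma_n$ now defines an integer valued function on its complement. This function jumps by one across each component, is $0$ outside $\cE$, and is $1$ near infinity in $\cE$. This proves (3).
\end{proof}

Let $\Sigma'$ be a component of $\Sigma$ and let $Y'$ be the cover of $Y$ with group $\pi_1(\Sigma')$. The surface $\Sigma'$, extended up the cusps, lifts to $Y'$. The lift is two-sided and carries the fundamental group, so it separates $Y'$ into two {\em caps}, each with group $\pi_1(\Sigma')$.

Let $\cE_n$ be the region cut off by $\Sigma_n$ that contains infinity in $\cE$. Along each component of its frontier, splice in the cap that lies on the other side. We obtain a complete non-singular manifold $Q_n$ with finitely generated fundamental group that contains a neighborhood of infinity in $\cE$. The $Q_n$ are $\epsilon$-controlled for an $\epsilon$ that does not depend on $n$, and $\|F\|\to0$.

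\section{Hodge theory of deformations}
\label{hodge}

In this section $X$ is complete, $|F|\leq1$, and the cone angles are $\leq2\pi$. Forms are defined on $X-\cC$, and $C_c^\infty$ refers to compact support in $X-\cC$. Since $\curl$ is symmetric, (\ref{connection}) gives
\begin{equation}
\label{sections}
\|ds\|_2^2=\|\nabla s\|_2^2+2\|s\|_2^2
\end{equation}
for sections $s\in C_c^\infty$. Let $H^1_0$ be the completion in this norm. We use the same notation for 3-forms, with $\delta$ in place of $d$.

The bound on the cone angles enters through the following lemma.

\begin{lemma}
\label{selfadjoint}
For a complex function $f$ and a complex vector field $w$ let
$$D(f,w)=(\dv w,\ \curl w-\nabla f).$$
If $\psi$ and $D\psi$ are in $L^2$, then the $L^2$ inner product $(D\psi,\psi)$ is real.
\end{lemma}

\begin{proof}
$D$ is formally symmetric and elliptic. Completeness provides cutoff functions with small gradient, so there is no boundary term at infinity. By a partition of unity we may assume that $\psi$ is supported near a segment of $\cC$, of angle $\alpha$. Put $\nu=2\pi/\alpha\geq1$.

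Since $D$ commutes with translation in $z$ and rotation in $\theta$, we may mollify $\psi$ in $z$ and treat one Fourier mode $e^{in\nu\theta}$ at a time. In the frame $e_r,e_\theta,e_z$ we then have
$$\partial_r\psi=r^{-1}L\psi+\phi,\qquad \phi\in L^2(r\,dr\,dz),$$
where $L$ is a constant Hermitian matrix. Its eigenvalues are $\pm n\nu$ on the components $(f,w_z)$ and $\pm n\nu-1$ on the components $(w_r,w_\theta)$. These are the degrees of the harmonic functions and harmonic 1-forms on the flat cone. As $\nu\geq1$, none of them lies in $(-1,0)$.

Consider a component with eigenvalue $\mu$, viewed as a function of $r$ with values in $L^2(dz)$. If $\mu\geq0$ it equals $-r^\mu\int_r^\infty t^{-\mu}\phi\,dt$, which is $O(|\log r|^{1/2})$. If $\mu\leq-1$ then $r^\mu$ is not in $L^2(r\,dr)$, so the component equals $r^\mu\int_0^rt^{-\mu}\phi\,dt$, which is bounded. The boundary term at radius $r$ is therefore $O(r|\log r|)$.
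\end{proof}

\begin{theorem}
\label{estimate}
There is a universal constant $C$ such that every $E$-valued 1-form $\omega\in C_c^\infty$ satisfies
$$\inf_{s\in H^1_0}\|\omega-ds\|_2\leq C\|d\omega\|_2+C\|F\|_\infty\|\omega\|_2 .$$
\end{theorem}

\begin{proof}
View a 1-form as a complex endomorphism of $TX$ and write
$$\omega(v)=\omega_0(v)+fv+w\times v$$
with $\omega_0$ symmetric and traceless. If $A$ and $A'$ are the real and imaginary parts of $\omega$, let $\sigma$ be the real 2-form $\sigma(v,v')=Av\cdot A'v'-Av'\cdot A'v$. From (\ref{connection}),
\begin{align*}
*d\sigma&=\tr A^2-(\tr A)^2+\tr A'^2-(\tr A')^2+O(|\omega||d\omega|)\\
&=|\omega_0|^2-6|f|^2-2|w|^2+O(|\omega||d\omega|).
\end{align*}
Put $P(\omega)=6\|f\|_2^2+2\|w\|_2^2$. Stokes' theorem gives
\begin{equation}
\label{stokes}
\|\omega_0\|_2^2\leq P(\omega)+C\|\omega\|_2\|d\omega\|_2 .
\end{equation}
By approximation this also holds for $\omega-ds$ with $s\in H^1_0$.

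For the form $ds$ we have $f=\frac13\dv s$ and $w=\frac12\curl s+is$, so
$$P(ds)=\tfrac23\|\dv s\|_2^2+\tfrac12\|\curl s\|_2^2+2\|s\|_2^2 .$$
By Bochner's formula this is comparable to (\ref{sections}). Hence some $s\in H^1_0$ minimizes $P(\omega-ds)$, and $\|s\|_2\leq C\|\omega\|_2$. Let $f$ and $w$ now be the components of $\omega'=\omega-ds$. The Euler--Lagrange equation and the totally skew part of $d\omega'$ give
$$\curl w-2\nabla f=2iw,\qquad \dv w=3if+O(|d\omega'|).$$
Apply Lemma \ref{selfadjoint} to $\psi=(2f,w)$. The vanishing of $\Im(D\psi,\psi)$ says that
$$P(\omega')\leq C\|\omega'\|_2\|d\omega'\|_2 .$$
With (\ref{stokes}) this yields $\|\omega'\|_2\leq C\|d\omega'\|_2$. Since $d\omega'=d\omega-F\times s$, the theorem follows.
\end{proof}

\begin{cor}
\label{vanish}
If $F=0$, then every closed 1-form in $L^2\cap L^\infty$ equals $ds$ for a unique $s\in H^1_0$.
\end{cor}

\begin{proof}
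Cut the form off at infinity, cut it off logarithmically near $\cC$, and mollify. This approximates it in $L^2$ by forms $\omega\in C_c^\infty$ with $\|d\omega\|_2\to0$. By (\ref{sections}) the space $dH^1_0$ is closed.
\end{proof}

For the rest of the section $X$ is $\epsilon$-controlled.

\begin{lemma}
\label{thin}
Every closed $L^2$ 2-form $b$ on $U_1$ has a primitive whose $L^2$-norm is $\lesssim\|b\|_2$.
\end{lemma}

\begin{proof}
Extend $U$ radially to a complete hyperbolic manifold or cone-manifold $\hat U$, and let $O=\hat U-U_1$. We claim that
\begin{equation}
\label{exterior}
\|s\|_{L^2(O)}\lesssim\|ds\|_{L^2(O)}\qquad\text{for } s\in H^1_0(\hat U).
\end{equation}
Let $T_t$ be the surface at distance $t$ from $U_1$. We have $|\partial_t|s||\leq|s|+|ds|$, and the area element grows at least like $e^{2t}$. Hence
$$\|s\|_{L^2(T_t)}\leq\|s\|_{L^2(T_{t+1})}+\int_t^{t+1}\|ds\|_{L^2(T_\tau)}\,d\tau .$$
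Let $O'=\{0\leq t\leq1\}$ and $\chi=\min(t,1)$. It follows that $\|s\|_{L^2(O')}\leq\|\chi s\|_2+\|ds\|_{L^2(O)}$. By (\ref{sections}) we also have $\sqrt2\,\|\chi s\|_2\leq\|ds\|_{L^2(O)}+\|s\|_{L^2(O')}$. Together these give (\ref{exterior}).

Let $\omega\in C_c^\infty$ be a 1-form supported in the interior of $U_1$. By Theorem \ref{estimate} on $\hat U$, we can write $\omega=ds+\omega'$ with $\|\omega'\|_2\lesssim\|d\omega\|_2$. On $O$ we have $ds=-\omega'$. By (\ref{exterior}) and reflection in a collar, $s|_O$ extends to a section $s_1$ with $\|ds_1\|_2\lesssim\|d\omega\|_2$. The section $s-s_1$ is a limit of smooth sections with compact support in $\inter U_1-\cC$, so $d(s-s_1)$ pairs to zero with $b$. Thus
$$\Big|\int b\wedge\omega\Big|=\Big|\int b\wedge(\omega'+ds_1)\Big|\lesssim\|b\|_2\|d\omega\|_2 ,$$
where coefficients are multiplied using the dot product. The Hahn--Banach theorem now gives the primitive.
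\end{proof}

Let $\cA^1$ be the Banach space of continuous standard 1-forms with $\|a\|<\infty$. Let $\cA^2$ be the Banach space of continuous 2-forms that vanish on $\cU_5$ and have $\|b\|<\infty$. The bracket maps $\cA^1\times\cA^1$ to $\cA^2$.

\begin{theorem}
\label{green}
If $\|F\|_\infty$ is sufficiently small, there is a linear map $G:\cA^2\to\cA^1$ with $\|Gb\|\lesssim\|b\|$ such that $e=dGb-b$ satisfies
$$\|e\|_2\lesssim\|de\|_2 .$$
Moreover $Gb$ tends to zero at infinity in $X-\cU$.
\end{theorem}

\begin{proof}
We first move $b$ off $\cU_1$. Choose a radial isotopy, supported in the interior of $\cU-\cU_6$, that moves points inward and takes $U_1$ into $U_5$. Let $T$ be the pull-back by its final map, using the flat connection, and let $H$ be the associated homotopy operator. Then $b=Tb+dHb+H\,db$. Both operators are bounded on $L^2$ and $L^\infty$. The form $Tb$ vanishes on $\cU_1$, and $Hb$ vanishes on $\cU_5$ and outside $\cU$.

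Next we solve
\begin{equation}
\label{system}
\delta\psi=0,\qquad d\psi+\delta\phi=Tb
\end{equation}
for a 1-form $\psi\in L^2$ and a 3-form $\phi\in H^1_0$. Let $\Pi$ be the orthogonal projection of 2-forms onto $\delta H^1_0$. Take a section $s$ and a 2-form $\beta$ in $C_c^\infty$. The Hodge dual of Theorem \ref{estimate} bounds $\|\beta-\Pi\beta\|_2$ by $C\|\delta\beta\|_2+C\|F\|_\infty\|\beta\|_2$. Also $(ds,\delta\beta)=(F\times s,\beta)$. With (\ref{sections}) this gives, for small $\|F\|_\infty$,
$$\|s\|_2+\|\beta\|_2\lesssim\|ds+\delta\beta\|_2+\|\Pi\beta\|_2 .$$
By the Riesz representation theorem there are $\psi$ and $\phi$, linear in $b$, such that
$$(\psi,ds+\delta\beta)+(\delta\phi,\beta)=(Tb,\beta)$$
for all $s$ and $\beta$, and $\|\psi\|_2+\|\phi\|_2+\|\delta\phi\|_2\lesssim\|b\|_2$. This is (\ref{system}). The system is elliptic, so outside $\cU_5$ the $C^{1/2}$-norm of $\psi$ is $\lesssim\|b\|$. Being in $L^2$, $\psi$ tends to zero at infinity there.

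Finally we make $\psi$ standard. On each $U_1$ write $\psi=\psi_c+\psi_e$, where $\psi_c$ is the $L^2$ projection onto the closed forms. Since $d\psi=-\delta\phi$ on $U_1$, Lemma \ref{thin} gives $\|\psi_e\|_{L^2(U_1)}\lesssim\|\delta\phi\|_{L^2(U_1)}$. The form $\psi_c$ is closed and co-closed, so it is bounded on $U_2-U_5$ by its $L^2$-norm. Let $\chi$ be a cutoff function that is $0$ outside $U_2$ and $1$ on $U_3$. Using Lemma \ref{standard}(2), define
$$\psi'=\psi_c^{st}+(1-\chi)\psi_e\ \text{ on each }U_2,\qquad \psi'=\psi\ \text{ elsewhere.}$$
Then $d(\psi'-\psi)=-d(\chi\psi_e)$. Summing over all $U$ gives $\|d(\psi'-\psi)\|_2\lesssim\|\delta\phi\|_2$.

Put $Gb=Hb+\psi'$. It is standard, $\|Gb\|\lesssim\|b\|$, and
$$e=-H\,db-\delta\phi+d(\psi'-\psi).$$
On $\cU$ we have $d^2=0$, so $db=-de$ there and $\|H\,db\|_2\lesssim\|de\|_2$. For the same reason $d(\psi'-\psi)$ is orthogonal to $\delta\phi$. Since $(e,\delta\phi)=(de,\phi)$ and $\|\phi\|_2\leq\|\delta\phi\|_2$, pairing with $\delta\phi$ shows that $\|\delta\phi\|_2\lesssim\|de\|_2$. Each of the three terms in $e$ is now bounded as required.
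\end{proof}

\section{Deformations of tame cone-manifolds}
\label{deformations}

The next two theorems make no assumption on the topology of $X$.

\begin{theorem}
\label{perturb}
If $X$ is $\epsilon$-controlled and $\|F\|$ is less than a constant depending only on $\epsilon$, then there is a flat form $a\in\cA^1$ with $\|a\|\lesssim\|F\|$. The metric $g_a$ is a complete hyperbolic cone-metric with the same cone angles and cusps as $X$. Any geometrically finite or degenerate end of $X$ keeps its type and its end invariant.
\end{theorem}

\begin{proof}
For later use we allow a small parameter $a_0\in\cA^1$. By the contraction mapping principle the equation
\begin{equation}
\label{kuranishi}
a=a_0+Gb,\qquad b=-F-da_0-\tfrac12[a,a]
\end{equation}
has a unique small solution whenever $da_0$ is also small in $\cA^2$. The solution depends analytically on $a_0$, and it equals $a_0$ if $a_0$ is flat. Its curvature is $F_a=dGb-b$. By Theorem \ref{green} and the Bianchi identity,
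$$\|F_a\|_2\lesssim\|dF_a\|_2\lesssim\|a\|_\infty\|F_a\|_2 .$$
Hence $F_a=0$.

Take $a_0=0$. As $a$ is small and standard, $g_a$ is bi-Lipschitz to the original metric and has the same cone angles and cusps. Degenerate ends, and the sequences of curves of bounded length that exit them, are preserved by bi-Lipschitz maps.

On a geometrically finite end, every Poincar\'e disk of a small fixed radius in the universal cover of the conformal boundary lies in the boundary of a half-space. The new developing map is a quasi-isometric embedding of this half-space and so extends quasiconformally to the disk. Since $a$ tends to zero at infinity outside $\cU$, the extension is conformal. It is injective on these disks, so its Schwarzian derivative is bounded and has at most simple poles. Thus the end is again of the form (\ref{epstein}), with the same $h$.
\end{proof}

Applying this to the manifolds $Q_n$ of \S\ref{capping} we obtain:

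\begin{cor}
\label{smoothend}
Near infinity, a degenerate end of a cone-manifold is bi-Lipschitz to a degenerate end of a complete non-singular hyperbolic manifold with finitely generated fundamental group.
\end{cor}

\begin{theorem}
\label{unique}
Let $X$ be an $\epsilon$-controlled hyperbolic cone-manifold. Let $f:X\to X'$ be a homeomorphism to a hyperbolic cone-manifold that preserves the singular locus, the cone angles and the cusps. Suppose that on $X-\cU_5$ the map $f$ is represented by a flat form whose $L^2$ and $L^\infty$ norms are less than a constant depending only on $\epsilon$. Then there is an isometry $X\to X'$ that is uniformly close to $f$ on $X-\cU$.
\end{theorem}

\begin{proof}
By Lemma \ref{standard}(1) we may change the form inside $\cU_3$ and extend it to a small flat form $a\in\cA^1$. Let $a_t$ be the solution of (\ref{kuranishi}) with parameter $ta$, for $0\leq t\leq1$. This is a smooth path of flat forms from $0$ to $a$, with $\|\dot a_t\|\lesssim\|a\|$.

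The form $\dot a_t$ is closed for the connection of the hyperbolic cone-metric $g_{a_t}$. By Corollary \ref{vanish} it is the derivative of a unique section $s_t\in H^1_0$. By (\ref{sections}), $\|s_t\|_2\lesssim\|a\|$. As the derivative of $s_t$ is pointwise $\lesssim\|a\|$, we also have $|s_t|\lesssim\|a\|$ outside $\cU_5$.

Integrating $s_t$ in $t$ gives a uniformly small gauge transformation on $X-\cU_5$ between $0$ and $a$. So the developing map of $X$ and the pull-back by $f$ of that of $X'$ have the same holonomy and are uniformly close on $X-\cU_3$. Composing one with local inverses of the other gives an isometric embedding of $X-\cU_2$ in $X'$ that is close to $f$. The complementary regions on both sides are tubes and cusps. They are determined by their boundary collars, so the embedding extends to an isometry.
\end{proof}

We can now describe the tame cone-metrics near a given one.

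\begin{theorem}
\label{parameterization}
Let $g$ be a tame cone-metric on $(N,\cC,P)$. Consider only cone angles $\leq2\pi$.
\begin{enumerate}
\item If two tame cone-metrics sufficiently close to $g$ have the same cone angles and end invariants as each other, then they are isometric by a map isotopic to the identity.
\item All cone angles and conformal boundaries sufficiently close to those of $g$ are realized by tame cone-metrics with the same ending laminations as $g$. These metrics converge to $g$ as the data converge to those of $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $g_k$ and $g'_k$ converge to $g$ and have the same cone angles and end invariants as each other. The manifolds $(M,g_k)$ are $\epsilon$-controlled for a fixed $\epsilon$. We construct homeomorphisms $f_k:(M,g_k)\to(M,g'_k)$ that are represented outside $\cU_5$ by forms tending to zero in $L^2\cap L^\infty$. On the geometrically finite ends we use the maps of Lemma \ref{finiteend}.

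Let $\cE$ be a degenerate end of $g$. Apply Proposition \ref{cut}, drilling so deep in the tubes that the complement of $\cU_6$ is not affected. For fixed $n$ and large $k$, both metrics are close to $g$ on a compact set containing $\Sigma_n$ and the drilled tubes. So we can drill the same tubes and attach the same caps to $(\cE_n,g_k)$ and to $(\cE_n,g'_k)$. Let $n=n(k)$ tend to infinity slowly. We get two sequences of uniformly controlled manifolds with $\|F\|\to0$. This requires no information about $g_k$ or $g_k'$ further out in the end.

Theorem \ref{perturb} corrects these manifolds, by forms $a_k$ and $a'_k$ tending to zero, to complete non-singular hyperbolic manifolds $\hat Q_k$ and $\hat Q'_k$. The natural homeomorphism $\hat Q_k\to\hat Q'_k$ preserves the cusps and all end invariants. On $\cE$ this is the hypothesis, and on the caps both manifolds have the invariants of the caps. By Theorem \ref{known}(1) it is homotopic to an isometry $\Phi_k$. Away from the surgeries we may regard $\Phi_k$ as a map from $(\cE_n,g_k)$ to $(M,g'_k)$. It is represented by $a_k-\Phi_k^*a'_k$, which tends to zero in $L^2\cap L^\infty$.

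Let $\Sigma'$ be a component of the frontier of $\cE_n$. Near $\Sigma'$ both $\hat Q_k$ and $\hat Q'_k$ converge to $Y$. Normalize their developing maps to converge there. A lift of $\Phi_k$ is then an element of $PSL_2\cx$ that conjugates two representations of $\pi_1(\Sigma')$ with the same discrete non-elementary limit. It therefore tends to the identity. So on a neighborhood of $\Sigma'$ of fixed size, $\Phi_k$ and its map of frames approach the identity, and the homotopy to the identity can be taken to have short tracks. We patch $\Phi_k$ to the identity in this neighborhood.

On the remaining compact part of $M-\cU_5$ we take $f_k$ to be the identity. It is represented by a form tending to zero if $n(k)$ grows slowly enough. The resulting map is homotopic to the identity on the boundary of each drilled tube, so it preserves the meridian. It thus extends to a homeomorphism $f_k$ preserving the cusps and the singular locus.

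For large $k$, Theorem \ref{unique} gives an isometry. This isometry is close to the identity on a compact core of $M$ containing $\cC$, so it is isotopic to the identity.

(2) Change the angle in each singular tube, and interpolate to the old metric in a fixed shell around it. On each geometrically finite end, splice in near $r=n$ the Fuchsian end of the desired conformal structure. If the data are those of $g$, then $\|F\|=O(e^{-n})$ by (\ref{epstein}). So $\|F\|\to0$ if the data converge to those of $g$ and $n$ tends to infinity slowly. These manifolds are uniformly controlled, and Theorem \ref{perturb} gives the required metrics.
\end{proof}

Our local rigidity theorem is a special case.

\begin{theorem}
\label{main}
A tame hyperbolic cone-manifold whose cone angles are $\leq2\pi$ is locally rigid rel cone angles and end invariants.
\end{theorem}

\begin{proof}
Let $g_t$ be a continuous family of tame cone-metrics with constant cone angles and end invariants. Apply Theorem \ref{parameterization}(1) to $g_0$ and $g_t$.
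\end{proof}

\section{Global rigidity}
\label{globalsection}

Call two tame cone-manifolds {\em isomorphic} if there is a homeomorphism between them that preserves the singular locus, the cone angles, the cusps and the end invariants. A class of cone-manifolds is {\em globally rigid} if isomorphic members are isometric, by a map preserving the singular locus.

We first show that an isomorphism can be made almost isometric far out in the ends. The argument is a qualitative form of McMullen's inflexibility \cite{Mc}.

\begin{lemma}
\label{asymptotic}
Let $f:M\to M'$ be an isomorphism and $\eta>0$. After an isotopy, $f$ converges smoothly to an isometry as one exits the $\eta$-thick part of any degenerate end.
\end{lemma}

\begin{proof}
By Corollary \ref{smoothend} and Theorem \ref{known}(2) we may assume that $f$ is bi-Lipschitz on each degenerate end, and we extend it vertically over the adjacent parts of the cusps. Along any sequence of $\eta$-thick points exiting the end, $f$ subconverges to a bi-Lipschitz homeomorphism of complete non-singular manifolds. Their injectivity radii are bounded above, so by Theorem \ref{known}(3) the limit is boundedly homotopic to an isometry. This isometry is unique.

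Hence, on balls of fixed radius about thick points far out in the end, $f$ is boundedly homotopic to maps that are nearly isometric and that nearly agree on overlaps. Averaging them with a partition of unity gives an asymptotically isometric map $f'$ of the thick part. The same construction for $f^{-1}$ gives an approximate inverse, so $f'$ is a diffeomorphism onto its image.

After a small change $f'$ takes the boundaries of tubes and cusps to boundaries of tubes and cusps. It preserves meridians because it is homotopic to $f$. So it extends to a homeomorphism between neighborhoods of infinity in the two ends. As the ends are products and $f'$ is homotopic to $f$, the two maps are isotopic near infinity.
\end{proof}

\begin{theorem}
\label{reduction}
Let $I\subset(0,2\pi]$. If the closed hyperbolic cone-manifolds with all cone angles in $I$ are globally rigid, then so are the tame hyperbolic cone-manifolds with all cone angles in $I$.
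\end{theorem}

\begin{proof}
Let $f:M\to M'$ be an isomorphism. We will approximate $M$ and $M'$ by closed cone-manifolds that are isomorphic to each other. The way we use circle packings and doubling follows \cite{PS,FPS}.

In each degenerate end of $M$ take the drilled tubes and the surfaces $\Sigma_n$ of Proposition \ref{cut}. By Lemma \ref{asymptotic} we may assume that their images under $f$ have the same properties in $M'$, with the same $Y$ and $\Sigma$. On each geometrically finite end we take $f$ to be the identity in the coordinates (\ref{epstein}), and we cut near $r=n$. There both metrics differ from the same Fuchsian metric by $O(e^{-2n})$, on a set of volume $O(e^{2n})$. Let $J_n\subset M_n$ be the region cut off by all these surfaces that contains $\cC$, and let $J'_n$ be the corresponding region for $M'$.

Near each component $\Sigma'$ of their frontiers, $J_n$ and $J'_n$ are close to the same complete manifold $Y'$, which $\Sigma'$ separates. It is either Fuchsian or one of the covers in \S\ref{capping}. Replace $Y'$ by a very close approximation as in Theorem \ref{known}(4). Remove from it the half-spaces bounded by the circles of the packing and by their dual circles. What remains has finite volume. Its boundary consists of totally geodesic faces of two colors. Faces of the same color are disjoint, and faces of different colors meet at right angles. It is still separated by $\Sigma'$, and we splice its outer side to both $J_n$ and $J'_n$.

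Double the resulting manifolds along the faces of one color, and then along the faces of the other color. Now all cusps have rank two, and we fill them along corresponding very long slopes. We obtain two closed manifolds, containing four copies of $J_n$ and of $J'_n$ respectively, and a homeomorphism between them that preserves the cone angles. They are $\epsilon$-controlled for a fixed $\epsilon$, and $\|F\|\to0$.

Theorem \ref{perturb} corrects them to isomorphic closed hyperbolic cone-manifolds $X_n$ and $X'_n$ with angles in $I$. With basepoints anywhere on their singular loci, $X_n$ and $X'_n$ converge geometrically to $M$ and $M'$. By hypothesis there are isometries $X_n\to X'_n$ preserving the singular locus. A subsequence converges to an isometry $M\to M'$.
\end{proof}

\begin{theorem}
\label{global}
A tame hyperbolic cone-manifold whose cone angles are $\leq\pi$ is determined up to isometry by its topological type, its cone angles and its end invariants.
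\end{theorem}

\begin{proof}
Kojima \cite[Corollary 1]{Ko} proved that the closed orientable hyperbolic cone-manifolds that are singular along a link and have cone angles $\leq\pi$ are globally rigid. Apply Theorem \ref{reduction} with $I=(0,\pi]$.
\end{proof}

\begin{thebibliography}{BCM}
\bibitem[Ag]{Ag} I. Agol, {\em Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.
\bibitem[Bon]{Bon} F. Bonahon, {\em Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986).
\bibitem[Bow]{Bow} B. Bowditch, {\em The ending lamination theorem}, manuscript, University of Warwick.
\bibitem[BCM]{BCM} J. Brock, R. Canary and Y. Minsky, {\em The classification of Kleinian surface groups, II: The ending lamination conjecture}, Ann. of Math. 176 (2012).
\bibitem[Br]{Br} K. Bromberg, {\em Rigidity of geometrically finite hyperbolic cone-manifolds}, Geom. Dedicata 105 (2004); arXiv:math/0009149.
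\bibitem[Bk]{Bk} R. Brooks, {\em Circle packings and co-compact extensions of Kleinian groups}, Invent. Math. 86 (1986).
\bibitem[C1]{C1} R. Canary, {\em Ends of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 6 (1993).
\bibitem[C2]{C2} R. Canary, {\em A covering theorem for hyperbolic 3-manifolds and its applications}, Topology 35 (1996).
\bibitem[FPS]{FPS} D. Futer, J. Purcell and S. Schleimer, {\em Effective drilling and filling of tame hyperbolic 3-manifolds}, Comment. Math. Helv. 97 (2022).
\bibitem[HJ]{HJ} U. Hamenst\"adt and F. J\"ackel, {\em Stability of Einstein metrics and effective hyperbolization in large Hempel distance}, preprint (2022).
\bibitem[HK]{HK} C. Hodgson and S. Kerckhoff, {\em Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. 48 (1998).
\bibitem[Iz]{Iz} I. Izmestiev, {\em Examples of infinitesimally flexible 3-dimensional hyperbolic cone-manifolds}, arXiv:0910.2876.
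\bibitem[Ko]{Ko} S. Kojima, {\em Deformations of hyperbolic 3-cone-manifolds}, J. Differential Geom. 49 (1998); arXiv:math/9809034.
\bibitem[KS]{KS} K. Krasnov and J.-M. Schlenker, {\em The Weil--Petersson metric and the renormalized volume of hyperbolic 3-manifolds}, arXiv:0907.2590.
\bibitem[MM]{MM} R. Mazzeo and G. Montcouquiol, {\em Infinitesimal rigidity of cone-manifolds and the Stoker problem for hyperbolic and Euclidean polyhedra}, J. Differential Geom. 87 (2011).
\bibitem[Mc]{Mc} C. McMullen, {\em Renormalization and 3-manifolds which fiber over the circle}, Ann. of Math. Studies 142, Princeton, 1996.
\bibitem[Mi]{Mi} Y. Minsky, {\em The classification of Kleinian surface groups, I: Models and bounds}, Ann. of Math. 171 (2010).
\bibitem[Mo]{Mo} G. Montcouquiol, {\em Deformations of hyperbolic convex polyhedra and 3-cone-manifolds}, arXiv:0903.4743.
\bibitem[MS]{MS} S. Moroianu and J.-M. Schlenker, {\em Quasi-Fuchsian manifolds with particles}, arXiv:math/0603441.
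\bibitem[NS]{NS} H. Namazi and J. Souto, {\em Non-realizability and ending laminations: Proof of the density conjecture}, Acta Math. 209 (2012).
\bibitem[Oh]{Oh} K. Ohshika, {\em Realising end invariants by limits of minimally parabolic, geometrically finite groups}, Geom. Topol. 15 (2011).
\bibitem[PS]{PS} J. Purcell and J. Souto, {\em Geometric limits of knot complements}, J. Topol. 3 (2010).
\bibitem[W1]{W1} H. Weiss, {\em Local rigidity of 3-dimensional cone-manifolds}, arXiv:math/0504114.
\bibitem[W2]{W2} H. Weiss, {\em Global rigidity of 3-dimensional cone-manifolds}, arXiv:math/0504117.
\bibitem[W3]{W3} H. Weiss, {\em The deformation theory of hyperbolic cone-3-manifolds with cone-angles less than $2\pi$}, arXiv:0904.4568.
\bibitem[Yo]{Yo} K. Yoshida, {\em Degeneration of 3-dimensional hyperbolic cone structures with decreasing cone angles}, arXiv:1909.06622.
\end{thebibliography}

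\end{document}
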